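# Local minimizers in the pure traction problem: sharp convergence rates and removal of the rotation constraint

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mainini, Ognibene and Percivale proved that the solution of the linear traction problem is a weak limit of local minimizers of polyconvex elasticity, under the constraint of zero average curl. We prove strong convergence, with an explicit error bound valid for every load and every Lipschitz domain, and show that the resulting rates are optimal. Polyconvexity can be dropped for generic loads and for smooth data, but not for all loads. We also determine, outside a degenerate case, exactly when the constraint can be removed.

## 1. Setting and previous results

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a bounded connected Lipschitz domain, scaled so that $|\Omega|=1$. Put
$$X=H^1(\Omega;\mathbb R^n)/\mathbb R^n,\qquad \|u\|=\|\nabla u\|_{L^2},\qquad \overline{\nabla u}=\int_\Omega\nabla u,$$
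and let $X_0=\{u\in X:\overline{\nabla u}\text{ is symmetric}\}$. For $n=3$ this is the constraint $\int_\Omega\operatorname{curl}u=0$. A *load* is an element $\mathcal L\in X^*$. It is *equilibrated* if $\mathcal L(Ax)=0$ for every skew matrix $A$. Write $d(F)=\operatorname{dist}(F,SO(n))$.

Throughout, $W:\Omega\times\mathbb R^{n\times n}\to[0,\infty]$ is a Carathéodory function satisfying the following for a.e. $x$.

- **(W1)** $W(x,RF)=W(x,F)$ for all $R\in SO(n)$.
- **(W2)** $W(x,I)=0$.
- **(W3)** On some ball $|F-I|\le2r$, the function $W(x,\cdot)$ is $C^2$, with $|D^2W|\le K$ and $|D^2W(x,F)-D^2W(x,G)|\le\omega(|F-G|)$, where $\omega(0+)=0$.
- **(W4)** $W(x,F)\ge c_0\,d(F)^2$, with $c_0>0$.

We may and do take $\omega$ bounded, nondecreasing, concave and positive on $(0,\infty)$. The next two hypotheses concern $n=3$ and are assumed only where stated.

- **(W5)** $W\ge c(|F|^{p_1}+|\operatorname{cof}F|^{p_2}+|\det F|^{p_3})-C$, with $c>0$, $p_1\ge2$, $p_2\ge p_1/(p_1-1)$ and $p_3>1$.
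- **(W6)** $W(x,\cdot)$ is polyconvex, equals $+\infty$ if $\det F\le0$, and tends to $+\infty$ as $\det F\to0^+$.

Let $\mathbb C=D^2W(x,I)$ and $a(u,v)=\int\mathbb C\nabla u:\nabla v$. The tensor $\mathbb C$ annihilates skew matrices and is uniformly positive on symmetric ones. By Korn's inequality, $a$ is coercive on $X_0$. For $h>0$ set
$$\mathcal G_h(y)=\int_\Omega W(x,\nabla y)-h\mathcal L(y-\mathrm{id}),$$
$$F_h(u;\mathcal L)=h^{-2}\mathcal G_h(\mathrm{id}+hu),\qquad F_0(u;\mathcal L)=\tfrac12a(u,u)-\mathcal L(u).$$
We omit the arguments $x$ and $\mathcal L$ when they are clear. Let $u_*$ be the minimizer of $F_0$ on $X_0$. If $\mathcal L$ is equilibrated, $u_*$ minimizes $F_0$ on all of $X$.

Call $y$ a *directional local minimizer* in a subspace $Y\ni y$ if for each $\psi\in Y$ we have $\mathcal G_h(y)\le\mathcal G_h(y+t\psi)$ for all sufficiently small $t\ge 0$.

> **Theorem (Mainini–Ognibene–Percivale [MOP]).** Let $n=3$, assume (W1)–(W6), and let $\mathcal L$ be equilibrated. There are $h_j\to0$ and directional local minimizers $\mathrm{id}+h_ju_j$ of $\mathcal G_{h_j}$ in $X_0$ such that $\operatorname{sym}\nabla u_j\rightharpoonup\operatorname{sym}\nabla u_*$ in $L^2$ and $F_{h_j}(u_j)\to F_0(u_*)$.

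To my knowledge this is still the best result on local minimizers in this generality. The closest other results are these.

- **Global minimizers.** Maor–Mora [MM] and Mainini–Percivale [MP] identified their limits, which in general solve the linear problem for a rotated load. In [MM] the convergence is weak in $H^1$ and strong in $W^{1,q}$, $q<2$, with no rate. For the Dirichlet problem, see [DNP], and [ADD] for strong convergence, again with no rate.
- **Smooth data.** The implicit function theorem gives equilibria and their expansions in $h$; see [V]. Chillingworth–Marsden–Wan [CMW] studied their bifurcation and stability by reduction to the Betti form on rotations. These methods require bounded gradients, which are unavailable in our setting.
- **Stability of small-strain equilibria.** With a Dirichlet condition, Zhang [Z] proved minimality and Spector–Spector [SS] proved uniqueness. Neukamm–Schäffner [NS] used a related stability property, together with Lipschitz truncation, to estimate homogenization errors.

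## 2. New results

Following the idea in [MM] of measuring displacement from the nearest rigid motion, define
$$\mathcal C=\{y\in X:\ \|y-\mathrm{id}\|\le\|y-Rx\|\ \text{ for all }R\in SO(n)\},$$
$$\mathcal A_h=\{u:\mathrm{id}+hu\in\mathcal C\},\qquad m_h(\mathcal L)=\inf_{\mathcal A_h}F_h(\cdot\,;\mathcal L).$$
We show in Section 3 that $\mathcal C\subset X_0$. Moreover, if $h$ is small and $u_h$ minimizes $F_h$ on $\mathcal A_h$, then $y_h=\mathrm{id}+hu_h$ minimizes $\mathcal G_h$ on the whole ball
$$\{y\in X_0:\|y-y_h\|\le\tfrac12\}.\tag{2.1}$$
This is much stronger than directional local minimality.

Set
$$\eta_h(u)=\big\|\,\omega(h|\nabla u|)\,\nabla u\,\big\|_{L^2}.$$
By dominated convergence, $\eta_h(u)\to0$ as $h\to0$ for every $u\in X$.

**Theorem A (error estimate).** There is $C=C(\Omega,W)$ such that for all $h>0$, all $\mathcal L\in X^*$ and all $u\in\mathcal A_h$,
$$\|u-u_*\|\le C\Big(\eta_h(u_*)+\big(F_h(u)-m_h\big)^{1/2}\Big),\tag{2.2}$$
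$$|m_h-F_0(u_*)|\le C\int_\Omega\omega(h|\nabla u_*|)\,|\nabla u_*|^2.\tag{2.3}$$

**Theorem B (sharp rates).** Suppose $\omega(t)\le C\min\{t,1\}$, that is, $D^2W$ is Lipschitz near $I$. Let $u_h\in\mathcal A_h$ satisfy $F_h(u_h)\le m_h+h^3$.

(a) If $\nabla u_*$ is in weak $L^p$, $2<p<4$, then $\|u_h-u_*\|=O(h^{p/2-1})$. If $\nabla u_*\in L^p$, the error is $o(h^{p/2-1})$. If $\nabla u_*\in L^4$, it is $O(h)$.

(b) If $\nabla u_*\in L^4$ and $D^3W(x,I)$ exists for a.e. $x$, then $(u_h-u_*)/h\to u^{(1)}$ in $X$. Here $u^{(1)}\in X_0$ solves
$$a(u^{(1)},\varphi)=-\tfrac12\int D^3W(x,I)[\nabla u_*,\nabla u_*,\nabla\varphi]\qquad(\varphi\in X_0).$$

(c) Suppose $W=+\infty$ for $\det F\le0$. For each $p\in(2,4)$ there is an equilibrated load with $\nabla u_*$ in weak $L^p$ and $\|u_h-u_*\|\ge c\,h^{p/2-1}$ for all $h\le1$. For each positive function $\varepsilon(h)\to0$ there is an equilibrated load with $\limsup_{h\to0}\|u_h-u_*\|/\varepsilon(h)=\infty$.

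**Theorem C (existence).**

(a) Under (W5) and (W6), $m_h$ is attained for every $h>0$ and every load.

(b) Suppose $\partial\Omega$ is $C^2$ and $W$ is $C^3$ on $\overline\Omega\times\{|F-I|\le2r\}$. Let $\mathcal L$ be given by a body force $f\in L^p(\Omega)$ and a traction $g\in W^{1-1/p,p}(\partial\Omega)$, with $n<p<\infty$. If $h(\|f\|_{L^p}+\|g\|_{W^{1-1/p,p}})$ is small, then $m_h$ is attained at a unique point, which lies in $W^{2,p}$.

(c) Under (W1)–(W4) alone, there is a dense $G_\delta$ set of equilibrated loads for each of which $m_h$ is attained, at a unique point, for all $h$ in a dense $G_\delta$ subset of $(0,\infty)$.

(d) There are an equilibrated load on $(0,1)^3$ and a homogeneous $W$, satisfying all of (W1)–(W6) except polyconvexity, such that $m_h$ is not attained for any $h\in(0,1]$.

Thus, under exactly the hypotheses of [MOP], we obtain minimizers on the balls (2.1) for all small $h$, and they converge strongly with the bound $\|u_h-u_*\|\le C\eta_h(u_*)$. For generic loads, the theorem of [MOP] holds with these improvements in minimality and convergence, and without (W5) and (W6).

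We now drop the constraint. For a matrix $M$, let $\mathcal L_M(u)=\mathcal L(Mu)$, and let $u^M$ minimize $F_0(\cdot\,;\mathcal L_M)$ on $X_0$. Then $u^M$ is linear in $M$ and $u^I=u_*$. Define
$$\ell(M)=\mathcal L(Mx),\qquad\mathcal S=\operatorname*{argmax}_{SO(n)}\ell,\qquad\beta(R)=F_0(u^R;\mathcal L_R)=-\tfrac12a(u^R,u^R).$$
The set $\mathcal S$ is the manifold of optimal rotations of [MM]. If $I\in\mathcal S$, the load is equilibrated.

A *stable branch* is a family $y_h\to\mathrm{id}$ in $X$, indexed by values of $h$ accumulating at $0$, such that for some fixed $\rho>0$
$$\mathcal G_h(y_h)\le\mathcal G_h(y)\quad\text{for all }y\in X\text{ with }\|y-y_h\|\le\rho .$$
In the next theorem we write $y_h=R_h(\mathrm{id}+hu_h)$, where $R_hx$ is a nearest rotation to $y_h$, so that $u_h\in\mathcal A_h$.

Its last part uses a second-order version of a growth condition of Ball [B2]. The Yeoh energy of [MOP, §5] satisfies it.

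- **(G)** There are $\varepsilon_0,C>0$ such that, whenever $W(x,F)<\infty$, the map $M\mapsto W(x,MF)$ is $C^2$ on $|M-I|<\varepsilon_0$, with first and second derivatives bounded by $C(1+W(x,F))$.

**Theorem D (removing the constraint).**

(a) Assume (W5) and (W6), or the regularity hypotheses of Theorem C(b). If $I\in\mathcal S$ and $I$ is a strict local minimizer of $\beta|_{\mathcal S}$, then there is a stable branch defined for all small $h$.

(b) If a stable branch exists, then $I\in\mathcal S$ and $I$ is a local minimizer of $\beta|_{\mathcal S}$. Along the branch,
$$u_h\to u_*\text{ in }X,\qquad h^{-2}\mathcal G_h(y_h)\to F_0(u_*),\qquad\operatorname{dist}(R_h,\mathcal S)=O(h).$$
If the Hessian of $\beta|_{\mathcal S}$ at $I$ is positive definite (a vacuous condition when $\mathcal S=\{I\}$), then
$$|R_h-I|+\|u_h-u_*\|=O\big(h+\eta_h(u_*)\big).\tag{2.4}$$

(c) Assume (G). Suppose that, along a sequence $h\to0$, the maps $y_h\to\mathrm{id}$ are merely directional local minimizers in $X$, with $\int W(x,\nabla y_h)=O(h^2)$. Then $u_h\rightharpoonup u_*$, $I\in\mathcal S$, and $I$ is a critical point of $\beta|_{\mathcal S}$ with positive semidefinite Hessian.

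Under (W5), (W6) and (G), this settles every case except that of a degenerate critical point of $\beta|_{\mathcal S}$ at $I$. Outside that case, **unconstrained local minimizers with elastic energy $O(h^2)$ converging to the identity exist if and only if $I\in\mathcal S$ and $I$ locally minimizes $\beta|_{\mathcal S}$**. The answer is the same for directional local minimizers and for stable branches.

The criterion differs from global minimality, and it does not follow from $I\in\mathcal S$.

**Proposition E.** Let $n=3$ and let $\mathbb C$ be constant and isotropic. On every $\Omega$ there is a body force in $C_c^\infty$ with $\mathcal S=SO(3)$ for which $I$ is a nondegenerate local minimizer of $\beta$ but not a global one. There is another, also with $\mathcal S=SO(3)$, for which $I$ is a nondegenerate maximizer.

## 3. The error estimate

In this section constants depend only on $\Omega$ and $W$. We use two results of Friesecke, James and Müller [FJM, Theorem 3.1 and Proposition A.1].

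- **Rigidity.** For every $y\in X$, $\ \min_{R\in SO(n)}\|y-Rx\|\le C_0\|d(\nabla y)\|_{L^2}$.
- **Truncation.** There is $C_1\ge1$ such that for all $w\in X$ and $t>0$ there is $\tilde v$ with $\|\nabla\tilde v\|_{L^\infty}\le C_1t$ and $\|\tilde v-w\|\le C_1\|\nabla w\|_{L^2(\{|\nabla w|>t\})}$.

**Lemma 3.1.** The set $\mathcal C$ is a closed convex subset of $X_0$. It contains every $y$ for which $\overline{\nabla y}$ is symmetric and positive semidefinite, and in particular every $y\in X_0$ with $\|y-\mathrm{id}\|\le1$. Moreover
$$\|y-\mathrm{id}\|\le C_0\|d(\nabla y)\|_{L^2}\qquad(y\in\mathcal C).\tag{3.1}$$

*Proof.* We have $\|y-\mathrm{id}\|^2-\|y-Rx\|^2=2\,\overline{\nabla y}:(R-I)$, so $\mathcal C$ is an intersection of closed half-spaces. Taking $R=e^{tA}$ with $A$ skew and $t\to0^\pm$ shows that $\mathcal C\subset X_0$. A symmetric positive semidefinite matrix $P$ satisfies $P:R\le\operatorname{tr}P$, which gives the second claim. Finally, (3.1) is the rigidity estimate. ∎

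With $c_1=c_0/C_0^2$, we get $F_h(u)\ge c_1\|u\|^2-\|\mathcal L\|\|u\|$ on $\mathcal A_h$. Since $F_h(0)=0$,
$$-\frac{\|\mathcal L\|^2}{4c_1}\le m_h\le0,\qquad\text{and}\qquad\|u\|\le\frac{\|\mathcal L\|}{c_1}\ \text{ if }u\in\mathcal A_h,\ F_h(u)\le0.\tag{3.2}$$
Hence the ball (2.1) lies in $\mathcal C$ whenever $h\|\mathcal L\|\le c_1/2$, as claimed in Section 2.

The key point is that on $\mathcal C$ the elastic energy has a supporting paraboloid at every map of uniformly small displacement gradient. This is a traction analogue of the stability estimates in [Z, NS], and it needs no convexity.

**Lemma 3.2.** There are $\delta\in(0,\min\{r,1\}]$ and $\kappa>0$ with the following property. If $v\in X_0$, $\|\nabla v\|_{L^\infty}\le\delta$ and $\mathrm{id}+v+\psi\in\mathcal C$, then
$$\int W(I+\nabla v+\nabla\psi)\ge\int W(I+\nabla v)+\int DW(I+\nabla v):\nabla\psi+\kappa\|\psi\|^2.$$

*Proof.* We first show that for $|A|\le\delta\le r$ and every matrix $B$,
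$$W(I+A+B)-W(I+A)-DW(I+A):B\ge c_0\,d(I+B)^2-\varepsilon(\delta)|B|^2,\tag{3.3}$$
where $\varepsilon(\delta)=\omega(\delta)+2(c_0+K)\delta/r$.

If $|B|\le r$, then, since $W(I)=0$ and $DW(I)=0$, the left side equals
$$\int_0^1(1-t)D^2W(I+A+tB)[B,B]\,dt\ \ge\ W(I+B)-\omega(\delta)|B|^2 .$$
Now (W4) gives (3.3).

If $|B|>r$, we use that $d$ is 1-Lipschitz and $d(I+B)\le|B|$. This gives
$$W(I+A+B)\ge c_0\,d(I+B)^2-2c_0\delta|B|.$$
Also $W(I+A)+|DW(I+A)||B|\le2K\delta|B|$. As $|B|\le|B|^2/r$, (3.3) follows.

Next we show that, if $(C_0+1)\delta\le\frac12$, then
$$\|\psi\|\le2C_0\|d(I+\nabla\psi)\|_{L^2}.\tag{3.4}$$
Note that $\psi\in X_0$. If $\|\psi\|\le1$, then $\mathrm{id}+\psi\in\mathcal C$ and (3.1) applies. If $\|\psi\|>1$, apply (3.1) to $\mathrm{id}+v+\psi$:
$$\|\psi\|\le\|v+\psi\|+\delta\le C_0\|d(I+\nabla\psi)\|_{L^2}+(C_0+1)\delta.$$
The last term is at most $\|\psi\|/2$, so (3.4) holds.

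Integrate (3.3), use (3.4), and choose $\delta$ so small that $\varepsilon(\delta)\le\kappa:=c_0/(8C_0^2)$. ∎

The linear solution may have unbounded gradient, and $F_h(u_*)$ may be infinite for every $h$. We therefore work with a truncated residual. Put $\delta_1=\delta/(2C_1)$. For $w\in X_0$ let
$$B_h(w)=\{h|\nabla w|>\delta_1\},\qquad\sigma_h(w)=\begin{cases}h^{-1}DW(I+h\nabla w)&\text{off }B_h(w),\\0&\text{on }B_h(w),\end{cases}$$
$$\mathcal R_h(w)=\|\nabla w\|_{L^2(B_h(w))}+\sup_{\varphi\in X_0,\ \|\varphi\|\le1}\Big|\int\sigma_h(w):\nabla\varphi-\mathcal L(\varphi)\Big|.$$

**Proposition 3.3.** For all $h>0$ and $w\in X_0$ there is $v\in\mathcal A_h$ with $h|\nabla v|\le\delta$ and $\|v-w\|\le C\mathcal R_h(w)$ such that, for all $u\in\mathcal A_h$,
$$F_h(u)\ge F_h(v)+\tfrac\kappa2\|u-v\|^2-C\mathcal R_h(w)^2.\tag{3.5}$$
Consequently,
$$\|u-w\|\le C\Big(\mathcal R_h(w)+(F_h(u)-m_h)^{1/2}\Big).\tag{3.6}$$

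*Proof.* Write $B=B_h(w)$. Let $\tilde v$ be the truncation of $w$ at level $\delta_1/h$, and let
$$v=\tilde v-(\operatorname{skew}\overline{\nabla\tilde v})\,x$$
be its orthogonal projection onto $X_0$. Then $h|\nabla v|\le2C_1\delta_1=\delta$, so $v\in\mathcal A_h$. Since the projection fixes $w$, we have $\|v-w\|\le C_1\|\nabla w\|_{L^2(B)}$.

The quantity $|h^{-1}DW(I+h\nabla v)-\sigma_h(w)|$ is at most $K|\nabla v-\nabla w|$ off $B$, and at most $K|\nabla v|$ on $B$. Its $L^2$ norm is therefore at most $C\|\nabla w\|_{L^2(B)}$. Lemma 3.2, applied to $hv$ and $\psi=h(u-v)$, now gives
$$F_h(u)\ge F_h(v)-C\mathcal R_h(w)\|u-v\|+\kappa\|u-v\|^2.$$
Young's inequality yields (3.5). Since $F_h(v)\ge m_h$, (3.6) follows. ∎

**Proof of Theorem A.** Take $w=u_*$. Off $B_h(u_*)$,
$$|\sigma_h(u_*)-\mathbb C\nabla u_*|\le\omega(h|\nabla u_*|)|\nabla u_*|.$$
On $B_h(u_*)$ the left side is at most $K|\nabla u_*|$, and $\omega(h|\nabla u_*|)\ge\omega(\delta_1)>0$. Since $a(u_*,\cdot)=\mathcal L$ on $X_0$, we get $\mathcal R_h(u_*)\le C\eta_h(u_*)$. So (3.6) gives (2.2).

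Let $\theta(t)=\omega(ht)t^2$ and $Z=\int\theta(|\nabla u_*|)$, so that $\eta_h(u_*)^2\le CZ$. For the map $v$ of Proposition 3.3 we have
$$0\le F_h(v)-m_h\le CZ,\qquad 0\le F_0(v)-F_0(u_*)\le C\|v-u_*\|^2\le CZ.$$
Concavity and boundedness of $\omega$ give $\theta(s+t)\le\theta(2s)+\theta(2t)\le8\theta(s)+Ct^2$. By Taylor's formula,
$$|F_h(v)-F_0(v)|\le\int\theta(|\nabla v|)\le8Z+C\|v-u_*\|^2\le CZ.$$
These three bounds prove (2.3). ∎

## 4. Proof of Theorem B

**(a)** We have $\eta_h(u_*)^2\le C\int\min\{h^2|\nabla u_*|^4,|\nabla u_*|^2\}$. If $\nabla u_*\in L^4$, this is $O(h^2)$. If $|\{|\nabla u_*|>t\}|\le Ct^{-p}$, it is at most
$$Ch^2\int_0^{1/h}t^{3-p}\,dt+C\int_{1/h}^\infty t^{1-p}\,dt\le Ch^{p-2}.$$
If $\nabla u_*\in L^p$, write
$$\min\{h^2t^4,t^2\}=h^{p-2}t^p\min\{(ht)^{4-p},(ht)^{2-p}\}$$
and use dominated convergence to get $o(h^{p-2})$. In each case (2.2) gives the claim.

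**(b)** The tensor $D^3W(x,I)$ is bounded, so $u^{(1)}$ is well defined. Let $w_h=u_*+hu^{(1)}$, and consider the fields
$$h^{-1}\big(\sigma_h(w_h)-\mathbb C\nabla w_h\big)\qquad\text{and}\qquad h^{-1}\mathbf 1_{B_h(w_h)}\nabla w_h.$$
They converge a.e. to $\frac12D^3W(x,I)[\nabla u_*,\nabla u_*,\cdot\,]$ and to $0$, respectively. Both are bounded by
$$C\min\{|\nabla w_h|^2,h^{-1}|\nabla w_h|\}\le C\big(|\nabla u_*|^2+|\nabla u^{(1)}|\big)\in L^2,$$
because $|\nabla w_h|\le2\max\{|\nabla u_*|,h|\nabla u^{(1)}|\}$. So they converge in $L^2$. The equations for $u_*$ and $u^{(1)}$ then give $\mathcal R_h(w_h)=o(h)$, and (3.6) gives $\|u_h-w_h\|=o(h)$.

**(c)** Let $\tau(t)=|\Omega\cap\{x_1<t\}|$. The function $x\mapsto\tau(x_1)$ on $\Omega$ is uniformly distributed in $(0,1)$. Take a nonnegative $\gamma\in L^2(0,1)$ that is locally bounded on $(0,1]$, and define $u_*\in X_0$ by
$$\nabla u_*=-\gamma(\tau(x_1))\,e_1\otimes e_1.$$
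It is the linear solution for the equilibrated load $\mathcal L=a(u_*,\cdot)$.

Where $h\gamma\ge2$, the matrix $I+h\nabla u_*$ has negative determinant and all its singular values are at least $1$. Its distance from $\{\det>0\}$ is therefore at least $1$. Since $\det(I+h\nabla u_h)>0$ a.e.,
$$\|u_h-u_*\|^2\ge h^{-2}\,|\{\gamma\ge2/h\}|.$$

The choice $\gamma(t)=t^{-1/p}$ proves the first claim. For the second, pick $h_k\downarrow0$ with $h_k\le1$ and $\varepsilon(h_k)\le4^{-k}$, and set
$$\gamma=\sum_{k\ge1}2h_k^{-1}\mathbf 1_{(0,\,4^{-k}h_k^2)}.$$
Then $\|\gamma\|_{L^2}\le2$ and $\|u_{h_k}-u_*\|\ge2^{-k}\ge2^k\varepsilon(h_k)$. ∎

## 5. Proof of Theorem C

**(a)** Under (W5) and (W6), the elastic energy is sequentially weakly lower semicontinuous on $X$ by Ball's theory [B1], exactly as in [MOP]. The set $\mathcal A_h$ is weakly closed and $F_h$ is coercive on it. The direct method applies.

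**(b)** Let $Y$ be the space of pairs $(f,g)\in L^p\times W^{1-1/p,p}$ with zero resultant, and let $\nu$ be the outer normal. We use two classical facts [V, Chapters II, III and V]:

- the map $v\mapsto DW(x,I+\nabla v)$ is $C^1$ from a neighbourhood of $0$ in $W^{2,p}$ into $W^{1,p}$;
- solutions of the linear traction problem with equilibrated data in $Y$ belong to $W^{2,p}$.

For small $v\in W^{2,p}\cap X_0$ and a constant skew matrix $\Lambda$, put
$$P=DW(x,I+\nabla v)+\Lambda,\qquad\mathcal N(v,\Lambda)=(-\operatorname{div}P,\ P\nu)\in Y.$$
The derivative of $\mathcal N$ at $(0,0)$ is bijective. Indeed, testing the linearized equation with the fields $Ax$, $A$ skew, determines $\Lambda$. The remaining data are equilibrated, and they determine $v$.

The inverse function theorem gives a solution of $\mathcal N(v_h,\Lambda_h)=h(f,g)$ with $\|\nabla v_h\|_{L^\infty}\le\delta$. Since $\int\Lambda_h:\nabla\varphi=0$ on $X_0$,
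$$\int DW(I+\nabla v_h):\nabla\varphi=h\mathcal L(\varphi)\qquad(\varphi\in X_0).$$
Lemma 3.2 yields $F_h(u)\ge F_h(v_h/h)+\kappa\|u-v_h/h\|^2$ on $\mathcal A_h$. So $v_h/h$ is the unique minimizer.

**(c)** We use the classical link between differentiability of a value function and well-posedness. Identify the equilibrated loads with $X_0^*$. The function $m_1$ is concave and, by (3.2), locally bounded, hence continuous. Asplund's theorem [A] states that such a function on a Hilbert space is Fréchet differentiable on a dense $G_\delta$ set. Call this set $\mathcal D$.

Let $\mathcal L\in\mathcal D$, with derivative $-\bar u\in X_0$. Let $u_k\in\mathcal A_1$ satisfy $F_1(u_k;\mathcal L)=m_1(\mathcal L)+\varepsilon_k$, where $\varepsilon_k\to0$. For $\mathcal M\in X_0^*$,
$$m_1(\mathcal L)-\mathcal M(\bar u)+o(\|\mathcal M\|)=m_1(\mathcal L+\mathcal M)\le m_1(\mathcal L)+\varepsilon_k-\mathcal M(u_k).$$
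Taking the supremum over $\|\mathcal M\|=t$ gives $t\|u_k-\bar u\|\le\varepsilon_k+o(t)$. Letting $k\to\infty$ and then $t\to0$, we see that every minimizing sequence converges strongly to $\bar u$. By Fatou's lemma $\bar u$ is a minimizer, and it is the only one.

Since $F_h(u;\mathcal L)=h^{-2}F_1(hu;h\mathcal L)$, there is a unique minimizer whenever $h\mathcal L\in\mathcal D$. By Baire's theorem, $\bigcap_{q\in\mathbb Q_{>0}}q^{-1}\mathcal D$ is a dense $G_\delta$ set. For $\mathcal L$ in this set, $\{h:h\mathcal L\in\mathcal D\}$ is a $G_\delta$ set containing $\mathbb Q_{>0}$.

**(d)** *The energy.* Let $l_i=|Fe_i|$, $\ j(t)=t^2+t^4$ and $b(t)=\min\{(t-2)_+,\frac12\}$. For $\det F>0$ set
$$W(F)=j(l_1-1)+j\big(|l_2-1|-b(l_1)\big)+j(l_3-1)+\Big(\frac{l_1l_2l_3}{\det F}-1\Big)+\Big(\frac1{\det F}-2\Big)_+,$$
and set $W=+\infty$ otherwise. By Hadamard's inequality the fourth term is nonnegative, and it vanishes exactly when the columns of $F$ are orthogonal.

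The function $W$ is frame indifferent and continuous into $[0,\infty]$. It blows up as $\det F\to0^+$ and vanishes exactly on $SO(3)$. It is smooth near $SO(3)$, with $W(I+S)=|S|^2+O(|S|^3)$ for symmetric $S$. Finally $W\ge c|F|^4-C$. Hence (W1)–(W5) hold.

*The load.* Put $G=\operatorname{diag}(g,0,1)$ with $g=x_1^{-1/8}$, and let $\mathcal L(u)=\int G:\nabla u$. For $t>0$ let $\alpha(t)>1$ be the minimizer of $l\mapsto j(l-1)-tl$. The function $\alpha$ is smooth, increasing and unbounded, with $\alpha(t)\le1+t/2$ and $\alpha(6)=2$.

Fix $h\le1$ and let $b_h(x_1)=b(\alpha(hg(x_1)))$. This function is Lipschitz. It equals $\frac12$ near $x_1=0$ and $0$ near $x_1=1$.

Since $F_{11}\le l_1$ and $F_{33}\le l_3$, the pointwise minimum $\mu_h(x_1)$ of $W(F)-hG:F$ is attained exactly at
$$F=\operatorname{diag}\big(\alpha(hg),\ 1\pm b_h,\ \alpha(h)\big).\tag{5.1}$$

*The infimum.* Let $\chi$ be a 1-periodic sawtooth function with mean zero and slopes $\pm1$. For $k\in\mathbb N$ put
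$$y^k=\Big(\int_0^{x_1}\alpha(hg),\quad x_2+k^{-1}b_h(x_1)\chi(kx_2),\quad\alpha(h)x_3\Big).$$
The matrix $\overline{\nabla y^k}$ is diagonal and positive, so $y^k\in\mathcal C$. The gradient $\nabla y^k$ differs from one of the matrices (5.1) only by a uniformly $O(1/k)$ entry in position $(2,1)$. As $g\in L^4$, dominated convergence gives
$$\int W(\nabla y^k)-hG:\nabla y^k\ \to\ \int\mu_h .$$

A minimizer $y$ on $\mathcal C$ would therefore have gradient of the form (5.1) a.e. Then $y_2$ would depend only on $x_2$, while $|\partial_2y_2-1|=b_h(x_1)$ is a nonconstant function of $x_1$. This is impossible. ∎

## 6. Proof of Theorem D

Constants may now depend on $\mathcal L$. The computation in the next lemma is that of [MM, §4].

**Lemma 6.1.** Let $L$ be a linear function on matrices with $L(A)=0$ and $L(A^2)\le0$ for all skew $A$. Then $I$ maximizes $L$ on $SO(n)$. Moreover there is a smooth chart $R(s,\zeta)$ of $SO(n)$ with $R(0,0)=I$ and
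$$L(R(s,\zeta))=L(I)-|\zeta|^2.$$
Either group of variables may be absent.

*Proof.* Put $q(A)=-L(A^2)\ge0$. Write a skew matrix as $A=\sum\theta_kJ_k$, where $\theta_k\ne0$ and the $J_k$ are the standard generators of rotations in mutually orthogonal planes. Then
$$q(A)=\sum\theta_k^2q(J_k),\qquad f(A):=L(I)-L(e^A)=\sum(1-\cos\theta_k)\,q(J_k)\ge0.$$
The exponential map is onto $SO(n)$, so $I$ is a maximizer.

These formulas show that $f$ vanishes on the subspace $N=\ker q$. As $f\ge0$, so does $Df$. The Hessian of $f$ at $0$ is $q$. For $s\in N$ and $t\in N^\perp$, Taylor's formula therefore gives $f(s+t)=t\cdot H(s,t)t$, with $H$ smooth, symmetric and positive definite near $0$. Take $\zeta=H(s,t)^{1/2}t$. ∎

### The reduced energy

Every $y\in X$ can be written as $R(\mathrm{id}+hu)$, with $Rx$ a nearest rotation and $u\in\mathcal A_h$. Then $|R-I|\le2\|y-\mathrm{id}\|$. By frame indifference,
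$$h^{-2}\mathcal G_h\big(R(\mathrm{id}+hu)\big)=\frac{\ell(I)-\ell(R)}h+F_h(u;\mathcal L_R).\tag{6.1}$$
The infimum of this expression over $u\in\mathcal A_h$ is
$$\Phi_h(R)=\frac{\ell(I)-\ell(R)}h+m_h(\mathcal L_R).$$
The function $M\mapsto m_h(\mathcal L_M)$ is finite and concave, so $\Phi_h$ is continuous. By linearity there is $\Gamma\in L^2(\Omega)$ with $|\nabla u^M|\le|M|\,\Gamma$ for all $M$. Hence (2.3) gives
$$m_h(\mathcal L_R)\to\beta(R)\quad\text{uniformly on }SO(n).\tag{6.2}$$

Along a smooth curve of rotations $Q(t)$, the identity $a(u^M,\varphi)=\mathcal L(M\varphi)$ for $\varphi\in X_0$ gives
$$\frac d{dt}\beta(Q)=-\mathcal L(Q'u^Q),\qquad\frac{d^2}{dt^2}\beta(Q)=-a(u^{Q'},u^{Q'})-\mathcal L(Q''u^Q).\tag{6.3}$$

### Part (a)

Choose $\rho>0$ such that $I$ is the only minimizer of $\beta$ on $\mathcal S\cap U$, where $U=\{R\in SO(n):|R-I|\le4\rho\}$. Let $R_h$ minimize $\Phi_h$ on $U$.

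We have $\Phi_h(R_h)\le\Phi_h(I)\to\beta(I)$ and $\ell(I)-\ell(R_h)\ge0$. By (6.2), every limit point $R$ of $R_h$ lies in $\mathcal S\cap U$ and satisfies $\beta(R)\le\beta(I)$. Hence $R_h\to I$.

By Theorem C, for small $h$ there is a minimizer $u_h$ of $F_h(\cdot\,;\mathcal L_{R_h})$ on $\mathcal A_h$. It is bounded by (3.2), so $y_h=R_h(\mathrm{id}+hu_h)\to\mathrm{id}$.

Let $h$ be so small that $\|y_h-\mathrm{id}\|\le\rho$. If $\|y-y_h\|\le\rho$, any nearest rotation $R$ to $y$ lies in $U$. Therefore
$$h^{-2}\mathcal G_h(y)\ge\Phi_h(R)\ge\Phi_h(R_h)=h^{-2}\mathcal G_h(y_h).$$

### Part (b)

*Necessity and convergence.* Since $y_h\to\mathrm{id}$, we have $R_h\to I$. By (3.2), for small $h$ the ball of radius $\rho$ about $y_h$ contains every map $R(\mathrm{id}+hu)$ with $|R-I|\le\rho/2$, $u\in\mathcal A_h$ and $F_h(u;\mathcal L_R)\le0$. Thus
$$\Phi_h(R_h)\le h^{-2}\mathcal G_h(y_h)\le\Phi_h(R)\qquad\text{for }|R-I|\le\rho/2.\tag{6.4}$$
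Taking $R=R_h$ shows that $u_h$ minimizes $F_h(\cdot\,;\mathcal L_{R_h})$ on $\mathcal A_h$. By Theorem A,
$$\|u_h-u^{R_h}\|\le C\eta_h(u^{R_h})\to0,\tag{6.5}$$
so $u_h\to u_*$.

Multiply (6.4) by $h$ and let $h\to0$. We find that $I$ is a local maximizer of $\ell$ on $SO(n)$. Lemma 6.1 then applies to $\ell$, and $I\in\mathcal S$.

For $R\in\mathcal S$ near $I$, (6.4) now gives
$$m_h(\mathcal L_{R_h})\le h^{-2}\mathcal G_h(y_h)\le m_h(\mathcal L_R).$$
By (6.2), $\beta(I)\le\beta(R)$. The choice $R=I$ gives convergence of the energy.

*Rates.* Write $R_h=R(s_h,\zeta_h)$ in the chart of Lemma 6.1 for $\ell$. In this chart $\mathcal S=\{\zeta=0\}$. By (6.1), the function
$$(s,\zeta)\mapsto h^{-1}|\zeta|^2-\mathcal L\big(R(s,\zeta)u_h\big)$$
has a local minimum at $(s_h,\zeta_h)$. At that point,
$$2\zeta_h=h\,\mathcal L(\partial_\zeta R\,u_h),\qquad\mathcal L(\partial_sR\,u_h)=0.$$
The first equation gives $\zeta_h=O(h)$, so $\operatorname{dist}(R_h,\mathcal S)=O(h)$. The second, with (6.3) and (6.5), gives
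$$|\partial_s(\beta\circ R)(s_h,\zeta_h)|\le C\eta_h(u^{R_h}).$$

Suppose the Hessian of $\beta|_{\mathcal S}$ at $I$ is positive definite. Since $\partial_s(\beta\circ R)(0,0)=0$, it follows that
$$\varepsilon_h:=|R_h-I|\le C\big(h+\eta_h(u^{R_h})\big).$$
We have $|\nabla u^{R_h}|\le|\nabla u_*|+\varepsilon_h\Gamma$. Once $\varepsilon_h\le1$, concavity of $\omega$ gives
$$\eta_h(u^{R_h})\le4\eta_h(u_*)+4\varepsilon_h\|\omega(h\Gamma)\Gamma\|_{L^2}=4\eta_h(u_*)+o(\varepsilon_h).$$
Absorbing the last term yields $\varepsilon_h\le C(h+\eta_h(u_*))$. Together with (6.5) and $\|u^{R_h}-u_*\|\le C\varepsilon_h$, this proves (2.4).

### Part (c)

We use Ball's outer variations [B2]. The passage to the limit in the first variation follows the idea of Mora and Scardia [MS]. We carry it to second order and couple it with rotations.

We have $R_h\to I$, and $u_h$ is bounded by (3.1). Consider any subsequence along which $u_h\rightharpoonup u\in X_0$. Choose representatives with $\int u_h=0$ and put $z_h=\mathrm{id}+hu_h$. Fix $\varphi\in C_c^\infty(\mathbb R^n;\mathbb R^n)$. Then $\varphi_h:=\varphi\circ z_h\to\varphi$ in $H^1(\Omega)$.

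By (G), frame indifference and dominated convergence, the function of two matrices
$$\Psi_h(M,N)=h^{-2}\mathcal G_h(Mz_h+N\varphi_h)$$
is $C^2$ near $(R_h,0)$. By directional minimality, its gradient vanishes at $(R_h,0)$ and its Hessian there is positive semidefinite. So along every smooth curve through this point, the first derivative of $\Psi_h$ is zero and the second is nonnegative.

*First curve.* Take $(e^{tA}R_h,0)$ with $A$ skew. This gives $\mathcal L(Ay_h)=0$ and $\mathcal L(A^2y_h)\le0$. In the limit, $\ell$ satisfies the hypotheses of Lemma 6.1. Thus $I\in\mathcal S$, and we may write $R_h=R(s_h,\zeta_h)$.

*Second curve.* Fix a direction $\tau$ in the $s$ variables and let $Q_h(t)=R(s_h+t\tau,\zeta_h)$. The function $\ell$ is exactly constant along $Q_h$. Hence
$$\Psi_h\big(Q_h(t),\,thQ_h(t)\big)=\text{const}+e_h(t)-\mathcal L\big(Q_h(t)(u_h+t\varphi_h)\big),$$
where
$$e_h(t)=h^{-2}\int W\big(x,(I+th\nabla\varphi(z_h))\nabla z_h\big).$$

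We claim that $e_h'(0)\to a(u,\varphi)$ and $e_h''(0)\to a(\varphi,\varphi)$. Let $E_h=\{|\nabla u_h|>h^{-3/4}\}$. Chebyshev's inequality and the energy bound give
$$\int_{E_h}\big(1+W(x,\nabla z_h)\big)=O(h^{3/2}).$$
By (G), the set $E_h$ contributes $O(h^{1/2})$ to $e_h'(0)$ and $O(h^{3/2})$ to $e_h''(0)$. Off $E_h$ the two integrands are $h^{-1}DW(\nabla z_h):\nabla\varphi_h$ and $D^2W(\nabla z_h)[\nabla\varphi_h,\nabla\varphi_h]$, and there
$$|h^{-1}DW(\nabla z_h)-\mathbb C\nabla u_h|\le\omega(h^{1/4})|\nabla u_h|,\qquad|D^2W(\nabla z_h)-\mathbb C|\le\omega(h^{1/4}).$$
Since $\mathbf 1_{\Omega\setminus E_h}\nabla\varphi_h\to\nabla\varphi$ in $L^2$, the claim follows.

Let $Q'$ and $Q''$ be the derivatives at $t=0$ of $Q(t)=R(t\tau,0)$. Passing to the limit in the two conditions along the second curve gives
$$a(u,\varphi)=\mathcal L(\varphi)+\mathcal L(Q'u),\qquad a(\varphi,\varphi)-2\mathcal L(Q'\varphi)-\mathcal L(Q''u)\ge0.$$
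By density, both hold for all $\varphi\in X$. We make three choices.

- With $\tau=0$ we get $u=u_*$. Hence the whole sequence converges weakly to $u_*$.
- With $\varphi=0$ we get $\mathcal L(Q'u_*)=0$.
- With $\varphi=u^{Q'}$ we get $-a(u^{Q'},u^{Q'})-\mathcal L(Q''u_*)\ge0$.

By (6.3), the last two statements say that $\beta|_{\mathcal S}$ has zero gradient and positive semidefinite Hessian at $I$. ∎

**Remark.** By (6.1) and (3.2), any sequence of global minimizers with $h\to0$ has a subsequence converging to some rotation $R_0x$. Then $R_0^Ty_h$ is a stable branch for $\mathcal L_{R_0}$. For exact minimizers, part (b) therefore improves the convergence theorem of [MM]: the displacements converge strongly in $H^1$, and $\operatorname{dist}(R_h,\mathcal S)$ is $O(h)$ rather than $o(\sqrt h)$.

## 7. Proof of Proposition E

Let $\lambda,\mu$ be the Lamé constants and put $\gamma=(\lambda+\mu)/(\lambda+2\mu)>0$. For $\phi\in C_c^\infty(\Omega;\mathbb R^3)$ take the body force $f=\Delta^2\phi$. This load annihilates affine maps, so $\mathcal S=SO(3)$. Substitution in the Lamé system shows that
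$$u^R=-\mu^{-1}\big(\Delta-\gamma\nabla\operatorname{div}\big)(R^T\phi).$$
This field has compact support, so it belongs to $X_0$ and is traction free. Integrating by parts,
$$\beta(R)=-\frac12\int R^Tf\cdot u^R=-\frac1{2\mu}\int|\nabla\Delta\phi|^2+\frac\gamma{2\mu}\int\big(\operatorname{div}(R^T\Delta\phi)\big)^2.$$

Take $\phi=\sum_k\phi_k\xi_k$, with unit vectors $\xi_k$ and scalar functions $\phi_k$ having disjoint supports. The last integral becomes
$$\sum_kR^T\xi_k\cdot M(\phi_k)R^T\xi_k,\qquad\text{where }M(\psi)=\int\nabla\Delta\psi\otimes\nabla\Delta\psi.$$

Let $\psi\ne0$ be a radial test function and $\psi_t(x)=\psi(tx_1,x_2,x_3)$. By symmetry, $M(\psi_t)$ is diagonal with $M_{22}=M_{33}$. A change of variables shows that $M_{11}/M_{22}$ tends to $0$ as $t\to0$ and to $\infty$ as $t\to\infty$.

After rotating, shrinking, translating and multiplying by constants, we can therefore arrange $M(\phi_k)=p_kI+q_k\,\xi_k\otimes\xi_k$ with any prescribed real numbers $q_k$. Consequently, for any finitely many unit vectors $\xi_k$ and real numbers $c_k$, there is a load with
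$$\beta(R)=\text{const}+\sum_kc_k(\xi_k\cdot R\xi_k)^2.$$

For skew $A$ we have $(\xi\cdot e^A\xi)^2=1-|A\xi|^2+O(|A|^3)$ and $|A\xi|^2\le\frac12|A|^2$. With $\xi=(1,1,1)/\sqrt3$, choose
$$\beta(R)=\text{const}-\sum_{i=1}^3R_{ii}^2+(\xi\cdot R\xi)^2.$$
Then $\beta(e^A)-\beta(I)\ge\frac12|A|^2+O(|A|^3)$, while $\beta(\operatorname{diag}(1,-1,-1))=\beta(I)-\frac89$. This is the first example. For the second, choose $\beta(R)=\text{const}+\sum_iR_{ii}^2$. ∎

In the first example, under (W5) and (W6), Theorem D recovers $u_*$ from unconstrained local minimizers that are not global minimizers. In the second, under (G), no unconstrained local minimizers with elastic energy $O(h^2)$ converge to the identity, even though $I\in\mathcal S$.

## References

[A] E. Asplund, Fréchet differentiability of convex functions, *Acta Math.* 121 (1968).

[ADD] V. Agostiniani, G. Dal Maso, A. DeSimone, Linear elasticity obtained from finite elasticity by Γ-convergence under weak coerciveness conditions, *Ann. Inst. H. Poincaré Anal. Non Linéaire* 29 (2012).

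[B1] J. M. Ball, Convexity conditions and existence theorems in nonlinear elasticity, *Arch. Rational Mech. Anal.* 63 (1977).

[B2] J. M. Ball, Some open problems in elasticity, in *Geometry, Mechanics, and Dynamics*, Springer, 2002.

[CMW] D. R. J. Chillingworth, J. E. Marsden, Y. H. Wan, Symmetry and bifurcation in three-dimensional elasticity, I and II, *Arch. Rational Mech. Anal.* 80 (1982) and 83 (1983).

[DNP] G. Dal Maso, M. Negri, D. Percivale, Linearized elasticity as Γ-limit of finite elasticity, *Set-Valued Anal.* 10 (2002).

[FJM] G. Friesecke, R. D. James, S. Müller, A theorem on geometric rigidity and the derivation of nonlinear plate theory from three-dimensional elasticity, *Comm. Pure Appl. Math.* 55 (2002).

[MM] C. Maor, M. G. Mora, Reference configurations vs. optimal rotations: a derivation of linear elasticity from finite elasticity for all traction forces, arXiv:2008.12023.

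[MOP] E. Mainini, R. Ognibene, D. Percivale, Asymptotic behavior of constrained local minimizers in finite elasticity, arXiv:2110.04333.

[MP] E. Mainini, D. Percivale, Sharp conditions for the linearization of finite elasticity, arXiv:2012.10666.

[MS] M. G. Mora, L. Scardia, Convergence of equilibria of thin elastic plates under physical growth conditions for the energy density, *J. Differential Equations* 252 (2012).

[NS] S. Neukamm, M. Schäffner, Quantitative homogenization in nonlinear elasticity for small loads, arXiv:1703.07947.

[SS] D. Spector, S. J. Spector, Uniqueness of equilibrium with sufficiently small strains in finite elasticity, arXiv:1804.06971.

[V] T. Valent, *Boundary Value Problems of Finite Elasticity*, Springer, 1988.

[Z] K. Zhang, Energy minimizers in nonlinear elastostatics and the implicit function theorem, *Arch. Rational Mech. Anal.* 114 (1991).
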